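\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{hypA}{Hypothesis \textbf{A}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Shocks of a pinned elastic interface]{Shocks of a pinned elastic interface\\ and the Narayan--Fisher relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of a $d$-dimensional elastic interface in a Brownian (random field) potential responds to an increasing force by jumps, called shocks or static avalanches. We show that the shocks are discrete and that their rate is exactly $-4/3$ times the mean ground state energy. Below the upper critical dimension we find, up to constants, the moments of the shock size and the probability that a shock reaches the cutoff size. This proves the conjectured Narayan--Fisher relation for this model, with the avalanche exponent $\tau$ defined by finite-size scaling. For nearest neighbour elasticity, $\tau=1$, $5/4$ and $7/5$ in dimensions $1$, $2$ and $3$. Long range elasticity is also covered.
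\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An elastic interface in a disordered medium, such as a domain wall in a random field magnet, is commonly modelled by the energy
\begin{equation}
\label{eq:H}
H(v)=\tfrac12\ip{v}{Av}+W(v),\qquad W(v)=\sum_{x\in\Lambda}W_x(v_x),\qquad A=(-\Delta)^{\alpha/2}+\ell^{-\alpha}.
\end{equation}
Here $\Lambda=(\Z/L\Z)^d$ is a torus with $n=L^d$ sites, $\Delta$ is its graph Laplacian, and $v_x\in\R$ is the height of the interface at $x$. The $W_x$ are independent two-sided standard Brownian motions. The index $\alpha\in(0,2]$ equals $2$ for ordinary elasticity and $1$ for a contact line. The term $\ell^{-\alpha}$ is a confining spring, which sets the correlation length $\ell$. We always take $1\le\ell\le L$.

For a force $f\in\R^\Lambda$, let $u(f)$ be the largest minimizer of $H-\ip f\cdot$, and write $u=u(0)$. Then $u(Aw)$ maximizes $-W(v)-\frac12\ip{v-w}{A(v-w)}$. Thus $w\mapsto u(Aw)$ is the inverse Lagrangian map in the Hopf--Cole solution of an inviscid Burgers equation in dimension $n$, a point of view taken in~\cite{BBM,LD}. A single site gives Burgers turbulence with white noise initial velocity, whose shocks are understood in detail~\cite{G89,AvE,FM}.

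As the uniform force $t\one$ increases, the interface advances by jumps
\[
S(t)=u(t\one)-\lim_{s\uparrow t}u(s\one)\in[0,\infty)^\Lambda .
\]
A non-zero jump is called a \emph{shock}, or a \emph{static avalanche}, and its \emph{size} is $|S|=\sum_xS_x$. The \emph{shock measure} $\rho$ counts shocks per site and per unit force:
\[
\int\Phi\,d\rho=\frac1n\,\E\sum_{t\in[0,1]:\,S(t)\ne0}\Phi(S(t)).
\]
Its total mass $r$ is the \emph{shock rate}, and $\rho/r$ is the law of a typical shock.

For $d<2\alpha$, shock sizes are expected to follow a power law with density $s^{-\tau}$, cut off at a size $S_*$, where
\begin{equation}
\label{eq:NF}
S_*=\ell^{d+\zeta},\qquad \tau=2-\frac{\alpha}{d+\zeta},\qquad \zeta=\frac{2\alpha-d}{3}.
\end{equation}
The formula for $\tau$ in terms of the roughness exponent $\zeta$ is the \emph{Narayan--Fisher relation}. It was proposed for depinning in~\cite{NF}, and for long range elasticity in~\cite{ZCDS}. For ground states it is a conjecture of Le Doussal, Middleton and Wiese~\cite{LMW,LW}, supported by a one-loop renormalization group calculation and by simulations in $d=2,3$; see also the review~\cite{Wiese}. The usual argument for it assumes that the number of shocks per unit force stays finite as the spring is removed, and that the largest shocks move a region of side $\ell$ by a height $\ell^\zeta$.

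Rigorous work on this model has concerned a single ground state. Dembin, Elboim and Peled~\cite{DEP}, building on~\cite{DEHP}, found the height and energy exponents for $\alpha=2$. Otto, Palmieri and Wagner~\cite{OPW} studied $d=1$, where the energy per site diverges logarithmically. As far as we know, no avalanche exponent has been established for \eqref{eq:H} in any dimension $d\ge1$.

We prove both assumptions of the usual argument. In every dimension the shocks are discrete (see Theorem~\ref{thm:discrete}), and
\[
r=-\frac{4}{3n}\,\E\min H
\]
(see Theorem~\ref{thm:rate}). For $d<2\alpha$ the rate is of order one, except when $(d,\alpha)=(1,2)$, where it is of order $1+\log\ell$. Moreover, uniformly in $\ell$ and $L$,
\begin{equation}
\label{eq:fss}
\int|S|^p\,d\rho\asymp S_*^{\,p+1-\tau},\qquad \rho(|S|\ge c_0S_*)\asymp S_*^{\,1-\tau}
\end{equation}
for a constant $c_0>0$ (see Theorem~\ref{thm:main}). The first estimate holds for all $p\ge1$ if $\alpha=2$, and for $1\le p<1+\alpha/d$ otherwise. These are the relations that define $S_*$ and $\tau$ in finite-size scaling, so the exponent exists in that sense and has the value \eqref{eq:NF}. For a contact line, $\tau=5/4$. We also obtain the cusp in the renormalized force correlator predicted by the functional renormalization group~\cite{Fisher,BBM,LW} (see Corollary~\ref{cor:cusp}).

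We do not prove a two-sided power law at sizes $s$ much smaller than $S_*$. There we prove the predicted lower bound $\int\min(|S|,s)\,d\rho\ge cs^{2-\tau}$, but our upper bound of that order covers only shocks of diameter $O(s^{1/(d+\zeta)})$ (see Remark~\ref{rem:thin}). By \eqref{eq:fss}, a power law extending up to the cutoff can have no exponent other than \eqref{eq:NF}.

Our starting point is Abramson's proof~\cite{Abramson} that the shock structure of one-dimensional Burgers turbulence is discrete when the potential is an abrupt L\'evy process. The idea is to compare the points selected by the Hopf--Cole formula with the contact points of a Lipschitz envelope of the potential, which are locally finite by~\cite{AE}. This comparison needs no ordering of the space, so we can apply it to one coordinate at a time. It also holds simultaneously for all Lipschitz perturbations of the potential. The ground state energy is therefore a polyhedral function of the force and of the perturbation, and each of its ridges can be crossed by varying either one. Crossing in all directions of the noise counts the shocks. Crossing in one well-chosen direction produces large shocks.

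Several other ingredients are borrowed. The tilt symmetry and the sum rule \eqref{eq:sum2} are familiar in physics~\cite{SVBO,LD}. For one site, the formula for $r$ appears in~\cite{G11}, and Meyer and Woodroofe~\cite{MW} used Gaussian integration by parts to count the pieces of a monotone regression. Our height estimate adapts the shift and concentration argument of~\cite{DEHP,DEP}. The order of the height for $\alpha=2$, and of the energy for $d=1$, are versions of results in~\cite{DEP,OPW}.

Section~\ref{sec:geometry} contains the deterministic geometry, and Section~\ref{sec:defs} collects facts about $A$ and $W$. The results are stated in Section~\ref{sec:main} and proved there, apart from Theorem~\ref{thm:main}, whose proof occupies Section~\ref{sec:proof}.

\section{Geometry of the Shocks and Relation to Lipschitz Minorants}
\label{sec:geometry}

In this section the $W_x$ are fixed continuous functions with $W_x(0)=0$ and
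\[
\Xi:=1+\max_x\sup_{z\in\R}\frac{|W_x(z)|}{1+|z|}<\infty .
\]
We order $\R^\Lambda$ coordinatewise and write $|v|=\sum_x|v_x|$. Since $-(-\Delta)^{\alpha/2}$ generates a subordinated random walk, there are symmetric weights $c_{xy}\ge0$ such that
\begin{equation}
\label{eq:form}
\ip v{Av'}=\tfrac12\sum_{x,y}c_{xy}(v_x-v_y)(v'_x-v'_y)+\ell^{-\alpha}\ip v{v'}.
\end{equation}
Call a function $V$ \emph{local} if $V(v)=\sum_xV_x(v_x)$, where each $V_x$ is Lipschitz and $V_x(0)=0$. We first record the standard no-passing property.

\begin{lem}
\label{lem:order}
Let $V$ be local and $F=H-V$.
\begin{enumerate}[(i)]
\item $F$ has a smallest and a largest minimizer.
\item If $t<t'$, $v$ minimizes $F-t\ip\one\cdot$ and $v'$ minimizes $F-t'\ip\one\cdot$, then $v\le v'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:form}, $F(v\wedge v')+F(v\vee v')\le F(v)+F(v')$. The minimizers thus form a non-empty compact set closed under $\wedge$ and $\vee$, which gives (i). For (ii), compare $v$ with $v\wedge v'$ and $v'$ with $v\vee v'$. Adding the two inequalities gives $(t'-t)|(v-v')_+|\le0$.
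\end{proof}

The contact set of $W_x$ with its greatest $K$-Lipschitz minorant is
\[
\mathcal Z_x(K)=\{z\in\R: W_x(z')\ge W_x(z)-K|z'-z|\text{ for all }z'\in\R\}.
\]
The next lemma is the comparison from~\cite{Abramson}, made in each coordinate.

\begin{lem}
\label{lem:contact}
For every $K$ there are finite $R$ and $K'$ with the following property. If $V$ is local and every $V_x$ is $K$-Lipschitz, then every minimizer of $H-V$ lies in
\[
\prod_{x\in\Lambda}\big(\mathcal Z_x(K')\cap[-R,R]\big).
\]
One can take $R$ to be $\Xi+K$ times a constant depending on $n$, $\ell$ and $\alpha$.
\end{lem}

\begin{proof}
Comparing a minimizer $v$ with $0$ gives $\frac12\ell^{-\alpha}\ip vv\le n\Xi+(\Xi+K)|v|$, which provides $R$. Comparing $v$ with $v+z\delta_x$ gives
\[
W_x(v_x+z)-W_x(v_x)\ge-\big(|(Av)_x|+\tfrac12A_{xx}+K\big)|z|,\qquad |z|\le1.
\]
For $|z|\ge1$ the left side is at least $-\Xi(3+2R)|z|$. These two bounds provide $K'$.
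\end{proof}

Fix a local $V$. Let $u^-(t,\eps)$ and $u^+(t,\eps)$ be the smallest and largest minimizers of
\begin{equation}
\label{eq:family}
H-t\ip\one\cdot-\eps V .
\end{equation}
Call $(t,\eps)$ a \emph{tie} if they differ, and at a tie write $S=u^+-u^-$ and $[V]=V(u^+)-V(u^-)$. From now on, sums over $t$ or over $\eps$ run over ties.

\begin{lem}
\label{lem:crossing}
Suppose that all the sets $\mathcal Z_x(K)$ are locally finite.
\begin{enumerate}[(i)]
\item For all but countably many $t$, the ties $(t,\eps)$ form a locally finite set, and $\eps\mapsto V(u^+(t,\eps))$ is a non-decreasing step function which is constant between ties and jumps by $|[V]|$ at each tie.
\item For every Borel function $\Phi\ge0$ on $\R^2$,
\[
\int dt\sum_\eps\Phi(t,\eps)=\int d\eps\sum_t\Phi(t,\eps)\,\frac{|[V]|}{|S|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to work in a bounded square. There, by Lemma~\ref{lem:contact}, all minimizers belong to one finite set. For distinct $v\le v'$ in that set, the points where $v$ and $v'$ give the same value in \eqref{eq:family} form a line, which is not parallel to the $t$-axis. Every tie lies on one of these finitely many lines. Off the lines the minimizer is unique, and hence locally constant.

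Take a point on exactly one line. Let $v$ be the minimizer on the side of smaller $t$, and $v'$ the minimizer on the other side. Both are minimizers at the point, by continuity, and Lemma~\ref{lem:order}(ii) shows that $u^-=v$ and $u^+=v'$ there. So, up to finitely many points, the ties form finitely many segments. On each segment $(u^-,u^+)$ is constant and
\[
|S|\,dt+[V]\,d\eps=0.
\]
Both sides of (ii) equal the integral of $\Phi\,|dt|$ along these segments. The same description gives (i), where monotonicity holds because the minimum of \eqref{eq:family} is concave in $\eps$ with supergradient $-V(u^+)$.
\end{proof}

\section{Definitions and Background Material}
\label{sec:defs}

\subsection{Hypothesis and conventions}

Our identities hold for all $d$ and $\alpha$. The estimates need the following condition.

\begin{hypA}
The dimension satisfies $1\le d<2\alpha$.
\end{hypA}

We define $\zeta$, $\tau$ and $S_*$ by \eqref{eq:NF}, and put $h=\ell^\zeta$. Then
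\begin{equation}
\label{eq:scales}
S_*=h\ell^d,\qquad \sqrt{S_*}=h^2\ell^{d-\alpha}=\ell^\alpha/h,\qquad S_*^{\,1-\tau}=\ell^\alpha/S_*=\sqrt{S_*}\,\ell^{-d}=\ell^{2\zeta-\alpha}.
\end{equation}
Since $2\zeta-\alpha=(\alpha-2d)/3$, we have $\tau>1$ unless $(d,\alpha)=(1,2)$, when $\tau=1$.

Constants $c,C>0$, and those implied by $\asymp$, depend only on $d$, $\alpha$ and the order of any moment involved. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$, $\dist$ for the sup-norm distance on $\Lambda$, and $S(B)=\sum_{x\in B}S_x$.

\subsection{The elastic operator}

Let $G=A^{-1}$. The operator $(-\Delta)^{\alpha/2}$ has Fourier symbol $\asymp|\theta|^\alpha$ at the frequencies $\theta\in(2\pi/L)\Z^d\cap(-\pi,\pi]^d$. Put $\alpha_*=\alpha$ if $\alpha<2$, and $\alpha_*=\infty$ if $\alpha=2$.

\begin{lem}
\label{lem:A}
\leavevmode
\begin{enumerate}[(i)]
\item Let $1\le k\le\ell$. If $\psi:\Lambda\to[0,1]$ is $k^{-1}$-Lipschitz and supported on at most $(5k)^d$ sites, then $\ip\psi{A\psi}\le Ck^{d-\alpha}$.
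\item If $\psi$ is supported on at most $m$ sites, then $\ip\psi\psi\le C\min(m^{1/d},\ell)^\alpha\ip\psi{A\psi}$.
\item The kernel $\ell^{-\alpha}G$ is Markov, and for $0<q<\alpha_*$,
\[
\ell^{-\alpha}\sum_yG(x,y)\dist(x,y)^q\le C\ell^q .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) As quadratic forms, $A\le k^{-\alpha}(2-k^2\Delta)$.

(ii) The bound with $\ell^\alpha$ is immediate. Since $\ell\le L$, it suffices when $m\ge cn$. For smaller $m$, use $|\hat\psi(\theta)|^2\le m\ip\psi\psi$. The frequencies with $|\theta|\le\kappa$ contribute at most $Cm(n^{-1}+\kappa^d)\ip\psi\psi$ to $\ip\psi\psi=n^{-1}\sum_\theta|\hat\psi(\theta)|^2$. This is at most half of the total if $\kappa=cm^{-1/d}$ and $c$ is small. The remaining frequencies give the claim.

(iii) We have $\ell^{-\alpha}G=\E\exp(\ell^2T\Delta)$, where $\E e^{-sT}=(1+s^{\alpha/2})^{-1}$. The variable $T$ is exponential if $\alpha=2$. Otherwise it is an $\alpha/2$-stable subordinator at an independent exponential time. In both cases $\E T^{q/2}<\infty$ for $q<\alpha_*$. Finally, the displacement of a simple random walk at time $t$ has $q$-th moment at most $C(1+t)^{q/2}$.
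\end{proof}

\subsection{The Brownian potential}

From now on the $W_x$ are independent Brownian motions. Then $\Xi$ has moments of all orders. By the bound on $R$ in Lemma~\ref{lem:contact}, so do the minimizers and minimal energies below. Brownian motion is abrupt, and we use the following case of~\cite[Theorem 3.8]{AE}.

\begin{thm}
\label{thm:AE}
For every $K>0$, the contact set of a two-sided standard Brownian motion with its greatest $K$-Lipschitz minorant is almost surely locally finite.
\end{thm}

The sets $\mathcal Z_x(K)$ increase with $K$, so almost surely they are all locally finite.

For $g\in\R^\Lambda$, put $W^g_x(z)=W_x(g_x+z)-W_x(g_x)$. The family $W^g$ has the law of $W$, and we mark objects built from it with a superscript $g$. Up to a term that does not depend on $v$,
\begin{equation}
\label{eq:tilt}
H(g+v)-\ip{Ag}{g+v}=H^g(v).
\end{equation}
Hence $u(Ag+f)=g+u^g(f)$, and the field $(u(f)-Gf)_{f\in\R^\Lambda}$ is stationary. This is the \emph{tilt symmetry}. In particular the shocks form a stationary process in $t$. The measure $\rho$ and the law of $u$ are also invariant under translations of $\Lambda$.

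\section{Main Results}
\label{sec:main}

We begin with exact statements valid in every dimension, and then turn to exponents.

\subsection{Arbitrary dimension}

\begin{thm}
\label{thm:discrete}
Almost surely, $u(f)$ takes finitely many values on each bounded set of forces. The map $t\mapsto u(t\one)$ is a non-decreasing right continuous step function, and $S(t)$ is the difference between the largest and smallest minimizers of $H-t\ip\one\cdot$.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:contact} and Theorem~\ref{thm:AE}. By Lemma~\ref{lem:order}(ii) the map is monotone. Its one-sided limits at $t$ are minimizers at $t$, and by the same lemma they are the smallest and the largest.
\end{proof}

\begin{prop}
\label{prop:sum}
For $\varphi\in\R^\Lambda$ and $q\ge1$,
\begin{align}
n\int\frac{\ip\varphi S^2}{|S|}\,d\rho&=\ip\varphi{G\varphi},\label{eq:sum2}\\
n\int\frac{|\ip\varphi S|^3}{|S|}\,d\rho&\le4\ip\varphi{G\varphi}\,\E|\ip\varphi u|,\label{eq:sum3}\\
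\int\sum_xS_x^{q+1}\,d\rho&\le2^q(q+1)\,\ell^\alpha\,\E|u_0|^q.\label{eq:sumq}
\end{align}
In particular $n\int S_xS_y|S|^{-1}d\rho=G(x,y)$ and $\int|S|\,d\rho=\ell^\alpha$.
\end{prop}

\begin{proof}
Let $X$ be a random non-decreasing step function on $[0,1]$, with no jump at $0$ or $1$. Suppose that $Y(\eps)=X(\eps)-b\eps$ has the same law for every $\eps$, with all moments finite. Let $\Psi(y)=y|y|^q$, where $q\ge0$. Since $\E\Psi(Y(1))=\E\Psi(Y(0))$, the chain rule gives
\[
\E\sum_\eps\big(\Psi(Y(\eps+))-\Psi(Y(\eps-))\big)=b(q+1)\E|Y(0)|^q .
\]
As $\Psi(y+s)-\Psi(y)\ge2^{-q}s^{q+1}$ for $s\ge0$, we get
\begin{equation}
\label{eq:saw}
\E\sum_\eps\big(X(\eps+)-X(\eps-)\big)^{q+1}\le2^q(q+1)\,b\,\E|Y(0)|^q,
\end{equation}
with equality if $q=0$.

Taking $X(\eps)=u_x(\eps\one)$ and $b=\ell^\alpha$, and averaging over $x$, gives \eqref{eq:sumq}. Next take $X(\eps)=\ip\varphi{u(t\one+\eps\varphi)-tG\one}$ and $b=\ip\varphi{G\varphi}$. By the tilt symmetry and Lemma~\ref{lem:crossing}(i) with $V=\ip\varphi\cdot$, we may use \eqref{eq:saw} for almost every $t$, and the jumps of $X$ are $|\ip\varphi S|$. Integrate over $t\in[0,1]$. By Lemma~\ref{lem:crossing}(ii) and stationarity in $\eps$, the left side becomes $n\int|\ip\varphi S|^{q+2}|S|^{-1}d\rho$. The cases $q=0$ and $q=1$ are \eqref{eq:sum2} and \eqref{eq:sum3}. The last two identities follow by polarization and by taking $\varphi=\one$.
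\end{proof}

We now cross the ties by varying the noise. Call a local $V$ a \em{}\emph{}\upshape\emph{unit direction} if the derivatives $V_x'$ have compact support and $\sum_x\int(V_x')^2=1$. Then $\xi_V=-\sum_x\int V_x'\,dW_x$ is a standard normal variable. Let $\gamma$ be the standard normal density.

\begin{lem}
\label{lem:gauss}
Let $V$ be a unit direction, $\delta>0$, and $\Phi\ge0$ a Borel function of $(u^-,u^+)$. Then
\[
\E\sum_{t\in[0,\delta]}\Phi\,\frac{|[V]|}{|S|}=\int_0^\delta dt\;\E\sum_{\eps\in\R}\gamma(\xi_V+\eps)\,\Phi .
\]
The left sum is over the shocks, that is, the ties $(t,0)$. The right sum is over the ties $(t,\eps)$.
\end{lem}

\begin{proof}
The Gaussian field $W+\xi_VV$ is uncorrelated with $\xi_V$. Thus $H=H^\perp-\xi_VV$, with $H^\perp$ independent of $\xi_V$. The left side is therefore $\E\int d\eps'\,\gamma(\eps')\sum_{t\in[0,\delta]}\Phi\,|[V]|/|S|$, where the ties are those of $H^\perp-t\ip\one\cdot-\eps'V$. This is the family \eqref{eq:family} with $\eps'=\xi_V+\eps$, so Lemma~\ref{lem:crossing}(ii) applies.
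\end{proof}

\begin{thm}
\label{thm:rate}
The shock rate is finite, and
\[
r=-\frac1n\,\E W(u)=-\frac4{3n}\,\E\min H .
\]
\end{thm}

\begin{proof}
Take $\Phi=|[V]|$ in Lemma~\ref{lem:gauss}. By Lemma~\ref{lem:crossing}(i), the sum on the right is $\int\gamma\,dX$, where $X(\eps')$ is the value of $V$ at the largest minimizer of $H^\perp-t\ip\one\cdot-\eps'V$. Since $X$ is bounded, this equals $\int\eps'\gamma(\eps')X(\eps')\,d\eps'$. Hence
\begin{equation}
\label{eq:stein}
\E\sum_{t\in[0,1]}\frac{[V]^2}{|S|}=\int_0^1\E\big(\xi_V\,V(u(t\one))\big)\,dt .
\end{equation}

Sum \eqref{eq:stein} over those $V$ whose derivative is the normalized indicator of a set $\{x\}\times I$, where $I\subset[-j,j]$ is a dyadic interval of length $2^{-j}$. On the left, $\sum_V[V]^2$ is the squared norm of the projection onto these functions of the indicator of
\[
\{(x,z)\in\Lambda\times\R:u_x^-<z<u_x^+\}.
\]
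It increases to $|S|$ as $j\to\infty$, so the left side increases to $nr$.

On the right, $\sum_V\xi_VV=-W^{(j)}$. Here $W_x^{(j)}$ interpolates $W_x$ linearly between the endpoints of the intervals and is constant outside $[-j,j]$. As $|W_x^{(j)}(z)|\le\Xi(2+|z|)$, the right side tends to $-\int_0^1\E W(u(t\one))\,dt$. With $g=tG\one$ we have $W(u(t\one))=W(g)+W^g(u^g)$, which has mean $\E W(u)$. This proves the first equality.

For $\sigma>0$ let $e(\sigma)=\E\min_v\big(\frac12\ip v{Av}+\sigma W(v)\big)$. Brownian scaling gives $e(\sigma)=\sigma^{4/3}e(1)$. Testing with $u$ gives $e(\sigma)\le e(1)+(\sigma-1)\E W(u)$. Differentiating at $\sigma=1$ yields $\E W(u)=\frac43e(1)$.
\end{proof}

\subsection{Below the upper critical dimension}

The next theorem is our main result. It is proved in Section~\ref{sec:proof}.

\begin{thm}
\label{thm:main}
Assume Hypothesis~\textbf{A}, and let $S_*$ and $\tau$ be given by \eqref{eq:NF}. The following hold uniformly in $1\le\ell\le L$.
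\begin{enumerate}[(i)]
\item If $(d,\alpha)=(1,2)$ then $r\asymp1+\log\ell$. In all other cases $r\asymp1$.
\item For $1\le p<1+\alpha_*/d$, we have $\int|S|^p\,d\rho\asymp S_*^{\,p+1-\tau}$.
\item There is $c_0=c_0(d,\alpha)>0$ such that $\rho(|S|\ge c_0S_*)\asymp S_*^{\,1-\tau}$.
\item For $1\le s\le S_*$, we have $\int\min(|S|,s)\,d\rho\ge cs^{2-\tau}$.
\end{enumerate}
\end{thm}

Let $\bar u(w)=n^{-1}\ip\one{u(\ell^{-\alpha}w\one)}$ be the mean height when the spring is centred at $w\in\R$. The \emph{renormalized force correlator} is $\Gamma(w)=n\ell^{-2\alpha}\operatorname{Cov}(\bar u(w),\bar u(0))$, an even function of $w$.

\begin{cor}
\label{cor:cusp}
Under Hypothesis~\textbf{A},
\[
-\Gamma'(0+)=\tfrac12\ell^{-3\alpha}\int|S|^2\,d\rho\ge c\,\ell^{-2\zeta}.
\]
If $\alpha=2$ then $-\Gamma'(0+)\asymp\ell^{-2\zeta}$.
\end{cor}

\begin{proof}
By the tilt symmetry,
\[
\Gamma(0)-\Gamma(w)=\tfrac12n\ell^{-2\alpha}\big(\E(\bar u(w)-\bar u(0))^2-w^2\big).
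\]
Add the squared increments of $\bar u$ over the first $\lfloor1/w\rfloor$ intervals of length $w$. By Theorem~\ref{thm:discrete}, as $w\downarrow0$ this sum tends to the sum of the squared jumps in $[0,1]$. It is bounded by the integrable variable $(\bar u(1)-\bar u(0))^2$. Hence
\[
w^{-1}\E(\bar u(w)-\bar u(0))^2\to n^{-1}\ell^{-\alpha}\int|S|^2\,d\rho ,
\]
which is the identity. The bounds follow from Theorem~\ref{thm:main}(ii),(iii) and \eqref{eq:scales}.
\end{proof}

\begin{remark}
\label{rem:thin}
For $k\ge1$, the shocks whose support has diameter at most $k$ contribute at most $Ck^\alpha$ to $\int|S|\,d\rho$. If $L<2\pi k$ this is clear, since the whole integral is $\ell^\alpha$. Otherwise choose $\theta\in(2\pi/L)\Z$ with $1/(2k)\le\theta\le1/k$. Adding \eqref{eq:sum2} for $\varphi_x=\cos(\theta x_1)$ and $\varphi_x=\sin(\theta x_1)$ gives
\[
\int\Big|\sum_xe^{i\theta x_1}S_x\Big|^2\,\frac{d\rho}{|S|}\le Ck^\alpha ,
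\]
and for the shocks in question the sum has modulus at least $|S|\cos1$.

With $k\asymp s^{1/(d+\zeta)}$ the bound is $Cs^{2-\tau}$. Thus shocks of size at least $s$ and diameter $O(s^{1/(d+\zeta)})$ occur at rate $O(s^{1-\tau})$. We have not been able to remove the restriction on the diameter when $s\ll S_*$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Hypothesis~\textbf{A} is in force throughout this section. Since $\alpha/d>1/2$, we can fix $\beta>2$ with $1-1/\beta<\alpha/d$. Let $B\subset\Lambda$ be a cube of side $\lfloor\ell\rfloor$, and put
\[
N(v)=\Big(\frac1{\#B}\sum_{x\in B}|v_x|^\beta\Big)^{1/\beta}.
\]

\subsection{Facts relating to the height of the interface}

We first cut the Green function along its level sets.

\begin{lem}
\label{lem:levels}
For $j\ge0$ put $k_j=2^{j/d}$ and $b_j=Ck_j^{-d}\min(k_j,\ell)^\alpha$, with $C$ large. For every $x$ there is a finite decomposition $G(x,\cdot)=\sum_j\psi_j$ such that $\psi_j$ is supported on at most $2k_j^d$ sites and
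\[
0\le\psi_j\le b_j,\qquad \ip{\psi_j}{A\psi_j}\le b_j .
\]
\end{lem}

\begin{proof}
Let $g=G(x,\cdot)\ge0$. Let $a_j$ be its $2^j$-th largest value, with $a_j=0$ if $2^j>n$. Put $\delta_j=a_j-a_{j+1}$ and $\psi_j=\min((g-a_{j+1})_+,\delta_j)$. These functions add up to $g$ and have the stated supports.

Each $\psi_j$ is a non-decreasing $1$-Lipschitz function of $g$ that vanishes at $0$. So \eqref{eq:form} gives
\[
\ip{\psi_j}{A\psi_j}\le\ip{\psi_j}{Ag}=\psi_j(x)\le\delta_j .
\]
If $\delta_j>0$ then $\psi_j=\delta_j$ on at least $2^j$ sites. Lemma~\ref{lem:A}(ii) now gives $2^j\delta_j^2\le C\min(k_j,\ell)^\alpha\delta_j$, that is, $\delta_j\le b_j$.
\end{proof}

We need the height estimate for two modifications of $H$ as well as for $H$ itself.

\begin{lem}
\label{lem:height}
Let $J$ be zero or a symmetric, positive semi-definite, translation invariant Markov operator on $\Lambda$. Put $A'=A(I-J/2)$, and let $0\le\lambda\le\sqrt{S_*}/h$. Let $v$ be the lexicographically largest minimizer of
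\[
F(v)=\tfrac12\ip v{A'v}+W(v)-\lambda N(v).
\]
Then $\|v_x\|_q\le Ch$ for every $x\in\Lambda$ and $q\ge2$.
\end{lem}

\begin{proof}
The operators $A$ and $J$ commute, so $A/2\le A'\le A$. Comparing $v$ with $0$ shows that $M=\max(h,\max_x\|v_x\|_q)$ is finite.

For $D\subset\Lambda$, let $\mathcal G_D$ be generated by $(W_x)_{x\notin D}$. We claim that
\begin{equation}
\label{eq:conc}
\big\|\min F-\E(\min F\mid\mathcal G_D)\big\|_q\le C\sqrt{M\,\#D}.
\end{equation}
This follows from the rotation argument of Maurey and Pisier~\cite{Pisier}. Let $\widetilde W$ be an independent copy of $W$. For $x\in D$, replace $W_x$ by $W_x\cos\omega+\widetilde W_x\sin\omega$, and let $m(\omega)$ and $v(\omega)$ be the resulting minimum and minimizer. The function $m$ is Lipschitz, and wherever it is differentiable,
\[
m'(\omega)=\sum_{x\in D}\big(-W_x\sin\omega+\widetilde W_x\cos\omega\big)(v_x(\omega)).
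\]
The Brownian motions in this sum are independent of the rotated potential. Given that potential, the sum is centred normal with variance $\sum_{x\in D}|v_x(\omega)|$. Its $L^q$ norm is therefore at most $C\sqrt{M\,\#D}$. Integrating over $\omega\in[0,\pi/2]$ and using Jensen's inequality gives \eqref{eq:conc}.

Now let $g\in\R^\Lambda$ be deterministic and supported on $D$. Expanding the inequality $\min F^g\le F^g(v-g)$ gives
\[
\ip v{A'g}\le\tfrac12\ip g{Ag}+\lambda N(g)+\min F-\min F^g-W(g).
\]
The variables $\min F$ and $\min F^g$ have the same conditional law given $\mathcal G_D$, and $W(g)$ is centred normal with variance $|g|$. Using \eqref{eq:conc}, and treating $-g$ in the same way, we obtain
\begin{equation}
\label{eq:shift}
\|\ip v{A'g}\|_q\le\tfrac12\ip g{Ag}+\lambda N(g)+C\sqrt{M\,\#D+|g|}.
\end{equation}

Take $g=\eta_j\psi_j$, with $\psi_j$ from Lemma~\ref{lem:levels} and $\eta_j=(Mk_j^d)^{1/4}b_j^{-1/2}$. Because $d<2\alpha$,
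\[
\sum_j\eta_jb_j\le CM^{1/4}\sum_jk_j^{-d/4}\min(k_j,\ell)^{\alpha/2}\le CM^{1/4}h^{3/4}.
\]
In particular $\eta_jb_j\le CM$, so $|g|\le CMk_j^d$. Dividing \eqref{eq:shift} by $\eta_j$ gives
\[
\|\ip v{A'\psi_j}\|_q\le C\eta_jb_j+\lambda N(\psi_j).
\]
By the choice of $\beta$ and \eqref{eq:scales},
\[
\lambda\sum_jN(\psi_j)\le C\lambda\sum_jb_j(k_j/\ell)^{d/\beta}\le C\lambda\ell^{\alpha-d}\le Ch .
\]
Finally, $\sum_j\ip v{A'\psi_j}=v_x-\frac12(Jv)_x$ and $\|(Jv)_x\|_q\le M$. Hence
\[
M\le\tfrac12M+CM^{1/4}h^{3/4}+Ch,
\]
which gives $M\le Ch$.
\end{proof}

\subsection{Shocks of the cutoff size}

To produce a large shock we add a reward for large heights in $B$. The reward grows faster than the elastic cost, so the interface cannot respond gradually as it is switched on. Lemma~\ref{lem:gauss} converts the resulting jump into a shock of the original model.

\begin{lem}
\label{lem:large}
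There are constants $c_0,c>0$ such that
\[
n\int_{\{S(B)\ge c_0S_*\}}\frac{S(B)}{|S|}\,d\rho\ge c\sqrt{S_*}.
\]
\end{lem}

\begin{proof}
Put $\delta=h\ell^{-\alpha}$ and fix $t\in[0,\delta]$. Write
\[
H_t=H-t\ip\one\cdot,\qquad \bar H=(H_t-\min H_t)/\sqrt{S_*}\ge0 .
\]

\emph{Step 1: large heights cost energy.} Let $g=tG\one$, so that $N(g)\le h$. Let $v^*$ be the minimizer of $H^g-(\sqrt{S_*}/h)N$ chosen as in Lemma~\ref{lem:height}. By \eqref{eq:tilt},
\[
\sup_v\big(N(v)/h-\bar H(v)\big)\le1+N(v^*)/h .
\]
The right side has bounded mean, by Lemma~\ref{lem:height} with $q=\beta$. So there is a constant $C_1$ such that, with probability at least $9/10$,
\begin{equation}
\label{eq:cost}
\bar H(v)\ge N(v)/h-C_1\quad\text{for all }v\in\R^\Lambda .
\end{equation}

\emph{Step 2: the cost is at most quadratic.} Let $K\ge1$ and $\psi=(1-\dist(\cdot,B)/\ell)_+$. Put $f=KhA\psi$ and $v^\circ=u(t\one+f)$. Minimality of $v^\circ$ gives
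\[
0\le\sqrt{S_*}\,\bar H(v^\circ)\le\ip f{v^\circ-u(t\one)}.
\]
By the tilt symmetry the right side has mean $K^2h^2\ip\psi{A\psi}$. This is at most $CK^2\sqrt{S_*}$ by Lemma~\ref{lem:A}(i).

For $x\in B$, the variable $v_x^\circ-Kh-t\ell^\alpha$ has the law of $u_0$. So $\P(v_x^\circ<Kh/2)\le C/K$ by Lemma~\ref{lem:height}. By Markov's inequality there is a constant $C_2$ such that, for every large $K$, with probability at least $8/10$,
\begin{equation}
\label{eq:far}
\bar H(v^\circ)\le C_2K^2\quad\text{and}\quad v_x^\circ\ge Kh/2\ \text{ for at least half of the }x\in B .
\end{equation}
Put $a=(C_1+1)^\beta$. Since $\beta>2$, we can fix such a $K=K(d,\alpha)$ with
\begin{equation}
\label{eq:K}
\tfrac12(K/2)^\beta>(a+1)(1+C_2K^2).
\end{equation}

\emph{Step 3: a forced jump.} Define the local function
\[
U(v)=\frac1{\#B}\sum_{x\in B}\min(|v_x|/h,K)^\beta\le(N(v)/h)^\beta .
\]
Suppose that \eqref{eq:cost} and \eqref{eq:far} hold, and let $v$ minimize $\bar H-\kappa U$.
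\begin{enumerate}[(a)]
\item If $\kappa=0$ then $U(v)<a$, by \eqref{eq:cost}.
\item If $0\le\kappa<1/(a+1)$ then $U(v)\notin[a,a+1]$. Otherwise \eqref{eq:cost} would give $\bar H(v)-\kappa U(v)\ge1-\kappa(a+1)>0$, whereas the value at $u(t\one)$ is at most $0$.
\item If $\kappa=1/(a+1)$ then $U(v)>a+1$. Otherwise $\bar H(v)-\kappa U(v)\ge-1$, whereas the value at $v^\circ$ is less than $-1$ by \eqref{eq:far} and \eqref{eq:K}.
\end{enumerate}
Unless $t$ is one of the exceptional values in Lemma~\ref{lem:crossing}(i), there is therefore a tie with $\kappa\in[0,1]$ and $|[U]|\ge1$.

\emph{Step 4: conversion to shocks.} We have
\[
\sigma^2:=\sum_x\int(U_x')^2\asymp(h\,\#B)^{-1}\asymp S_*^{-1},
\]
and $V=U/\sigma$ is a unit direction. The minimizers of $\bar H-\kappa U$ are those of \eqref{eq:family} with $\eps=\kappa\sigma\sqrt{S_*}$. So the tie in Step 3 has $0\le\eps\le C$.

For each $t\in[0,\delta]$, the events \eqref{eq:cost}, \eqref{eq:far} and $\{|\xi_V|\le2\}$ hold together with probability at least $1/2$. The exceptional values of $t$ do not affect an integral in $t$. Lemma~\ref{lem:gauss} thus gives
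\[
\E\sum_{t\in[0,\delta]}1_{\{|[U]|\ge1\}}\frac{|[V]|}{|S|}\ge c\delta .
\]
Since $|[U]|\le CS(B)/S_*$ and $|[V]|\le CS(B)/\sqrt{S_*}$, the left side is at most
\[
\frac{C\delta n}{\sqrt{S_*}}\int_{\{S(B)\ge c_0S_*\}}\frac{S(B)}{|S|}\,d\rho
\]
for a suitable $c_0>0$. This proves the lemma.
\end{proof}

\begin{cor}
\label{cor:height}
We have $\E u_0^2\asymp h^2$.
\end{cor}

\begin{proof}
The upper bound is Lemma~\ref{lem:height}. If $S(B)\ge c_0S_*$, then H\"older's inequality gives $\sum_{x\in B}S_x^3\ge ch^3\,\#B$. By translation invariance and Lemma~\ref{lem:large},
\[
\int\sum_xS_x^3\,d\rho=\frac n{\#B}\int\sum_{x\in B}S_x^3\,d\rho\ge ch^3\sqrt{S_*}=ch^2\ell^\alpha .
\]
Now apply \eqref{eq:sumq} with $q=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (i)]
For a positive definite $Q$, put
\[
\mathcal E(Q)=\frac1n\,\E\min_v\big(\tfrac12\ip v{Qv}+W(v)\big).
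\]
This is a non-decreasing concave function of $Q$. Along a line with direction $Q'$ it has supergradient $\frac1{2n}\E\ip v{Q'v}$, where $v$ is the minimizer for $Q$.

Write $A_j=(-\Delta)^{\alpha/2}+j^{-\alpha}$ for real $j\in[1,L]$. Let $r(j)$ be the corresponding shock rate, which is $-\frac43\mathcal E(A_j)$ by Theorem~\ref{thm:rate}. Integrating the supergradient, and using Corollary~\ref{cor:height} with $j$ in place of $\ell$, gives
\[
r(\ell)-r(1)\asymp\int_1^\ell j^{2\zeta-\alpha-1}\,dj .
\]
The integral equals $\log\ell$ if $(d,\alpha)=(1,2)$, and is bounded otherwise.

Lemma~\ref{lem:large} with $\ell=1$ gives $r(1)\ge c$, by translation invariance. Since $A_1\ge I$, we also have $r(1)\le-\frac43\E\min_z(\frac12z^2+W_0(z))<\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
By translation invariance and Lemma~\ref{lem:large},
\[
\#B\cdot\rho(|S|\ge c_0S_*)=n\int_{\{|S|\ge c_0S_*\}}\frac{S(B)}{|S|}\,d\rho\ge c\sqrt{S_*}.
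\]
On the other hand, $\int|S|\,d\rho=\ell^\alpha$ gives $\rho(|S|\ge c_0S_*)\le\ell^\alpha/(c_0S_*)$. By \eqref{eq:scales}, both bounds are of order $S_*^{\,1-\tau}$.
\end{proof}

\begin{proof}[Proof of (ii)]
The lower bound follows from (iii). For the upper bound, introduce the size-biased probability measure $\mathbf P(dS)=\ell^{-\alpha}|S|\,\rho(dS)$, with expectation $\mathbf E$. Given $S$, choose two sites $X$ and $Y$ independently, with probabilities $S_x/|S|$. By Proposition~\ref{prop:sum},
\[
\mathbf P(X=x,Y=y)=n^{-1}\ell^{-\alpha}G(x,y).
\]

Let $R$ be the least integer, not smaller than $\ell$, such that some ball of radius $R$ carries at least half of $|S|$. If $R>\lceil\ell\rceil$ then $\mathbf P(\dist(X,Y)\ge R\mid S)\ge1/2$. Lemma~\ref{lem:A}(iii) therefore gives
\begin{equation}
\label{eq:R}
\mathbf ER^q\le\lceil\ell\rceil^q+2\,\mathbf E\dist(X,Y)^q\le C\ell^q,\qquad 0<q<\alpha_*.
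\end{equation}
H\"older's inequality on that ball gives $(|S|/2)^{q+1}\le(3R)^{dq}\sum_xS_x^{q+1}$. Hence, by \eqref{eq:sumq} and Lemma~\ref{lem:height},
\begin{equation}
\label{eq:thick}
\mathbf E\big(|S|/R^d\big)^q\le C\ell^{-\alpha}\int\sum_xS_x^{q+1}\,d\rho\le Ch^q,\qquad q\ge2 .
\end{equation}

Write $|S|/S_*$ as the product of $(R/\ell)^d$ and $|S|/(hR^d)$. By \eqref{eq:R}, \eqref{eq:thick} and H\"older's inequality, $\mathbf E(|S|/S_*)^{p-1}\le C$ whenever $0\le p-1<\alpha_*/d$. Thus
\[
\int|S|^p\,d\rho=\ell^\alpha\,\mathbf E|S|^{p-1}\le CS_*^{\,p+1-\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iv)]
Part (iii) gives $\int\min(|S|,s)\,d\rho\ge csS_*^{\,1-\tau}$. This is enough if $\tau=1$, or if $s$ is comparable with $S_*$. So assume that $\tau>1$ and that $k=\lfloor s^{1/(d+\zeta)}\rfloor$ satisfies $2^{1+1/\alpha}k\le\ell$.

We first bound the roughness at scale $k$, uniformly in $\ell$. Let $J=k^{-\alpha}A_k^{-1}$, and put $A_j'=A_j(I-J/2)$ for $k\le j\le\ell$. Then $A_k'=A_k-k^{-\alpha}/2\ge A$. Testing the problem for $A'_\ell$ with $u$, we get
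\[
\frac1{4n}\E\ip u{AJu}\le\mathcal E(A)-\mathcal E(A_\ell')\le\mathcal E(A_k')-\mathcal E(A_\ell')\le C\int_k^\ell j^{2\zeta-\alpha-1}\,dj\le Ck^{2\zeta-\alpha}.
\]
The third inequality integrates the supergradient, bounded by Lemma~\ref{lem:height} with $\lambda=0$ and with $j$ in place of $\ell$. The symbol of $k^\alpha AJ$ is at least $c\min(1,k|\theta|)^\alpha\ge c|1-e^{ik\theta_1}|^2$. With $e_1$ the first unit vector, it follows that
\begin{equation}
\label{eq:rough}
\E(u_{x+ke_1}-u_x)^2\le Ck^{2\zeta}.
\end{equation}

Let $D$ be a cube of side $k$ and $\varphi=k^{-d}(1_D-1_{D+ke_1})$. The two cubes are disjoint, since $2k\le L$. Taking $\psi=\dist(\cdot,\Lambda\setminus D)/k$ in Lemma~\ref{lem:A}(i) gives
\[
\ip\varphi{G\varphi}\ge\frac{\ip\varphi\psi^2}{\ip\psi{A\psi}}\ge ck^{\alpha-d}.
\]
By \eqref{eq:rough}, there is a constant $C_3\ge1$ with $8\,\E|\ip\varphi u|\le C_3k^\zeta$. Then \eqref{eq:sum2} and \eqref{eq:sum3} give
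\[
n\int_{\{|\ip\varphi S|\le C_3k^\zeta\}}\frac{\ip\varphi S^2}{|S|}\,d\rho\ge\tfrac12\ip\varphi{G\varphi}\ge ck^{\alpha-d}.
\]
On the domain of integration, the integrand is at most
\[
\frac{\sum_x|\varphi_x|S_x}{|S|}\,\min\big(k^{-d}|S|,\,C_3k^\zeta\big).
\]
Average over the $n$ translates of $\varphi$, and use $\sum_x|\varphi_x|=2$. This yields
\[
\int\min\big(|S|,C_3k^{d+\zeta}\big)\,d\rho\ge ck^\alpha .
\]
The left side is at most $C_3\int\min(|S|,s)\,d\rho$, and $k^\alpha\asymp s^{2-\tau}$.
\end{proof}

\end{document}
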